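\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[noadjust,sort]{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Seq}{\mathcal{S}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\last}{\operatorname{last}}
\renewcommand{\Pr}{\operatorname{\mathbb{P}}}

\begin{document}

\title{Twins in words over small alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A question of Axenovich, Person and Puzynina asks whether every word of
length $n$ over three letters has two disjoint equal subwords that
together use all but $o(n)$ of its letters. We show that the answer is no.
More generally, $r$ disjoint equal subwords can be guaranteed to cover
almost all of a word exactly when the alphabet has at most $r$ letters.
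We also improve the bounds of Bukh and Zhou for four and five letters,
and reduce the error term for two letters from $n^{1-o(1)}$ to $O(\sqrt n)$.
\end{abstract}

\section{Introduction}

Words are finite unless we say otherwise, and logarithms are natural.
A \emph{subword} is obtained by deleting letters, while a \emph{factor}
consists of consecutive letters.
For $r\ge2$, \emph{$r$-twins} in a word $w$ are $r$ equal subwords that
occupy pairwise disjoint sets of positions. When $r=2$ we call them
\emph{twins}, and a word entirely covered by twins is a
\emph{shuffle square}.
Let $t_r(w)$ be the greatest length of a word that occurs as $r$-twins
in~$w$, and let $\gap_r(w)=\abs w-r\,t_r(w)$ be the number of letters left
over. The worst case over an alphabet of size $k$ is measured by
\begin{align*}
  T_r(n,k) &= \min\bigl\{ t_r(w) : w\in\Z_k^n \bigr\},\\
  G_r(n,k) &= \max\bigl\{ \gap_r(w) : w\in\Z_k^n \bigr\} = n-r\,T_r(n,k).
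\end{align*}
Clearly $G_r(n,k)$ is nondecreasing in $k$.

These functions were introduced by Axenovich, Person and
Puzynina~\cite{APP}. By means of a regularity lemma for words, they
proved that
\begin{equation}\label{app}
   G_r(n,k)=o(n) \quad\text{for fixed $r\ge2$ and $k\le r$}.
\end{equation}
For twins in binary words their bounds are $G_2(n,2)=\Omega(\log n)$ and
$G_2(n,2)=O\bigl(n(\log\log n/\log n)^{1/4}\bigr)$.
Their work left three questions open:\\
Q1. Is $G_2(n,3)=o(n)$?\\
Q2. Given $r$, what is the largest $k$ for which $G_r(n,k)=o(n)$?\\
Q3. How fast does $G_2(n,2)$ grow?

The first moment argument of \cite{APP} for a uniformly random word shows
that $G_r(n,k)=\Omega(n)$ if $k^{r-1}>r^r$. This means $k\ge5$ when $r=2$,
and roughly $k>r+\log r$ when $r$ is large.
Bukh and Zhou~\cite{BZ} refined the argument and obtained
$T_2(n,4)\le0.4932n$ and $T_2(n,5)\le0.48n$ for large $n$, but their
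calculation gives nothing for three letters. They also proved
$T_2(n,3)\ge0.34n-o(n)$, and Dudek, Grytczuk and Ruci\'nski~\cite{DGR}
found twins of length $0.41n$ in almost all ternary words.
The best lower bound on $G_2(n,3)$ that we know of is
$\Omega(\log^2 n)$, due to Basu and Ruci\'nski~\cite{BR}.

In this paper we settle Q1 and Q2, and give a partial answer to Q3.

\begin{thm}\label{t:main}
  For all $r\ge2$ and $n\ge1$,
  \[
     G_r(n,r+1) > \frac{n}{40\,r\log(12r)}.
  \]
  Hence, for fixed $r$ and $k$, we have $G_r(n,k)=o(n)$ if and only if
  $k\le r$.
\end{thm}

\begin{thm}\label{t:small}
  For all $n\ge1$, we have $T_2(n,3)<0.4974\,n$, $T_2(n,4)<0.4878\,n$ and
  $T_2(n,5)<0.476\,n$.
\end{thm}

\begin{thm}\label{t:binary}
  For all $n\ge1$, we have $G_2(n,2)\le 6\sqrt n+11$.
\end{thm}

Deleting the rarest letter and applying~\eqref{app} gives
$G_r(n,r+1)\le n/(r+1)+o(n)$. So the dependence on $r$ in
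Theorem~\ref{t:main} is right to within a factor $O(\log r)$.

The idea of trying a non-uniform random model for
Theorems~\ref{t:main} and~\ref{t:small} comes from a
different subject. Dyson and McKay~\cite{DM}, sharpening work of
Bollob\'as and of Alon, Krivelevich and Sudakov~\cite{AKS}, obtained
graphs without large regular induced subgraphs from a heterogeneous
random graph with a random weight on each vertex.
The weights make exact equalities between degrees less likely.
Moreover, their model gives the same probability to all regular graphs
of a given order and degree, which reduces the first moment to a count.
Our model, which can be described by random weights on the blocks of a
periodic word, has two similar features. Once the weights are averaged out, our word is a Markov chain
that favours long runs. Markov words with long runs were used by Diggavi
and Grossglauser~\cite{DG} to construct codes for deletion channels.

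Section~\ref{s:simple} introduces the model and treats the case in which
no letters are left over. Theorem~\ref{t:main} is proved in
Section~\ref{s:main}. In Section~\ref{s:binary} we construct twins in
binary words, proving Theorem~\ref{t:binary}, and
Section~\ref{s:numerical} contains the calculations for
Theorem~\ref{t:small}. Section~\ref{s:infinite} extends
Theorem~\ref{t:main} to all long factors of one infinite word.

\section{A simpler case: shuffle squares}\label{s:simple}

We begin with twins that cover the whole word. Here it costs nothing to
let the second twin be a rearrangement of the first.

Call a word \emph{even} if each letter occurs an even number of times.
For a permutation $\pi$ of $\{1,\ldots,m\}$ and a word $u=u_1\cdots u_m$,
write $u^\pi=u_{\pi(1)}\cdots u_{\pi(m)}$.
A word of length $2m$ is a \emph{$\pi$-shuffle square} if it can be split
into subwords $u$ and $u^\pi$ for some~$u$.
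Grytczuk, Pawlik and Pleszczy\'nski~\cite{GPP} proved that every even
binary word is a $\pi$-shuffle square for some cyclic shift $\pi$.
They conjectured that dihedral permutations suffice for ternary words,
and that linearly many permutations suffice for any fixed alphabet.
In fact, three letters already require exponentially many.

\begin{thm}\label{t:perm}
  Let $\varGamma$ be a set of permutations of $\{1,\ldots,m\}$ such that
  every even ternary word of length $2m$ is a $\pi$-shuffle square for
  some $\pi\in\varGamma$. Then
  $\abs\varGamma>10^{-4}\bigl(\frac{117}{112}\bigr)^m$.
\end{thm}

\subsection*{The random word model}

Fix $k\ge2$ and $q\in(0,1)$. Let $X_0,X_1,\ldots$ be independent
exponential random variables with mean $(1-q)/q$.
Given these weights, let $L_0,L_1,\ldots$ be independent, with $L_i$
having the Poisson distribution of mean~$X_i$.
\emph{Block $i$} consists of $L_i$ copies of the letter $i\bmod k$, and
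may be empty. Writing blocks $0,1,2,\ldots$ in order gives a word $W$,
which is almost surely infinite. Let $W_n$ be its prefix of length $n$,
and let $S_t$ be the index of the block containing its $t$-th letter.
That letter is then $S_t\bmod k$.

Let $\Seq_n$ be the set of nondecreasing sequences of $n$ nonnegative
integers. Write $\last(s)$ for the last term of $s$, or $0$ if $s$ is
empty.

\begin{lemma}\label{l:law}
  For $n\ge1$ and $s\in\Seq_n$,
  \[
     \Pr\bigl((S_1,\ldots,S_n)=s\bigr) = (1-q)^n q^{\last(s)}.
  \]
  Equivalently, with $S_0=0$, the increments $S_t-S_{t-1}$ are
  independent and take each value $j\ge0$ with probability $(1-q)q^j$.
\end{lemma}
\begin{proof}
  Put $\beta=q/(1-q)$. Averaging over the weights, the $L_i$ are
  independent and
  \[
     \Pr(L_i=j)=\int_0^\infty \beta e^{-\beta x}\,\frac{e^{-x}x^j}{j!}\,dx
     =\frac{\beta}{(1+\beta)^{j+1}} = q(1-q)^j .
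  \]
  In particular, $\Pr(L_i\ge j)=(1-q)^j$.
  Let $\ell_i$ be the number of terms of $s$ equal to~$i$.
  The event in the lemma says that $L_i=\ell_i$ for $i<\last(s)$ and
  $L_i\ge\ell_i$ for $i=\last(s)$. Now multiply the probabilities and use
  $\sum_i\ell_i=n$.
\end{proof}

For small $q$, the weights spread a block length over a range of order
$q^{-1}$, whereas a Poisson variable with the same mean has a range of
order $q^{-1/2}$. We chose exponential weights so that the probability in
Lemma~\ref{l:law} does not depend on how the $n$ letters are shared
among the blocks.

It remains to count the ways of placing a given word in the blocks.
For $\zeta\in(0,1)$ and $u\in\Z_k^m$, define
\[
    \phi(u)=\sum_{a\in\Seq_m,\ a\equiv u}\zeta^{\last(a)},
\]
where $a\equiv u$ means that $a_i\equiv u_i\pmod k$ for every $i$.
Also define
\begin{equation}\label{Fdef}
    F=F_{r,k}(\zeta)
     =\frac{1+\zeta^r+\zeta^{2r}+\cdots+\zeta^{(k-1)r}}{(1-\zeta^k)^r}.
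\end{equation}

\begin{lemma}\label{l:count}
  We have $\sum_{u\in\Z_k^m}\phi(u)^r=F^m$.
\end{lemma}
\begin{proof}
  Put $u_0=0$, and let $d_i\in\{0,\ldots,k-1\}$ be congruent to
  $u_i-u_{i-1}$ modulo~$k$.
  With $a_0=0$, the sequences $a\in\Seq_m$ satisfying $a\equiv u$ are
  exactly those for which $a_i-a_{i-1}\in\{d_i,d_i+k,d_i+2k,\ldots\}$
  for all $i$. Since $\last(a)$ is the sum of these differences,
  \[
      \phi(u)=\prod_{i=1}^m\frac{\zeta^{d_i}}{1-\zeta^k}.
  \]
  The map $u\mapsto(d_1,\ldots,d_m)$ is a bijection onto
  $\{0,\ldots,k-1\}^m$, so the sum of the $r$-th powers factorises
  as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:perm}]
  Take $k=3$, $r=2$, $\zeta=\frac13$ and $q=\zeta^2$, so that
  $F=\frac{63}{52}$.
  Suppose that $W_{2m}$ is a $\pi$-shuffle square. Then
  $s=(S_1,\ldots,S_{2m})$ splits into sequences $a,b\in\Seq_m$ with
  $a\equiv u$ and $b\equiv u^\pi$ for some $u$.
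  The pair $(a,b)$ determines $s$, which is obtained by sorting their
  terms. Also, $q^{\last(s)}\le\zeta^{\last(a)}\zeta^{\last(b)}$.
  By Lemma~\ref{l:law}, the Cauchy--Schwarz inequality and
  Lemma~\ref{l:count},
  \begin{align*}
     \Pr(\text{$W_{2m}$ is a $\pi$-shuffle square})
     &\le (1-q)^{2m}\sum_u\phi(u)\phi(u^\pi)\\
     &\le \bigl((1-q)^2F\bigr)^m=\Bigl(\frac{112}{117}\Bigr)^m .
  \end{align*}

  Whatever the first $2m-2$ letters are, either none or two of the three
  symbols occur an odd number of times among them. So some choice of the
  last two letters makes $W_{2m}$ even. Given the preceding letters, each
  symbol comes next with probability at least $(1-q)q^2=\frac8{729}$.
  Hence $W_{2m}$ is even with probability at least
  $(\frac8{729})^2>10^{-4}$, and the union bound over $\varGamma$
  finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

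We now allow $r$ copies and some unused letters. The block indices of the
unused letters form one more nondecreasing sequence, with no congruence
condition, and we reserve a factor of $q$ to pay for it.

\subsection*{The first moment}

\begin{lemma}\label{l:moment}
  Let $\zeta,y\in(0,1)$, and use the model with $q=\zeta^r(1-y)$.
  If $m\ge1$ and $rm\le n$, then
  \[
     \Pr\bigl(t_r(W_n)\ge m\bigr)\le (1-q)^n\,F^m\,y^{-(n-rm)}.
  \]
\end{lemma}
\begin{proof}
  Put $D=n-rm$. If $t_r(W_n)\ge m$, then some $u\in\Z_k^m$ occurs as
  $r$-twins in $W_n$. Thus $s=(S_1,\ldots,S_n)$ splits into sequences
  $a^{(1)},\ldots,a^{(r)}\in\Seq_m$, each congruent to $u$, and a sequence
  $b\in\Seq_D$. Together these determine~$s$.
  None of them has a last term exceeding $\last(s)$, so
  \[
     q^{\last(s)}\le (1-y)^{\last(b)}\prod_{j=1}^r\zeta^{\last(a^{(j)})}.
  \]
  Lemma~\ref{l:law} therefore gives
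  \[
     \Pr\bigl(t_r(W_n)\ge m\bigr)
     \le (1-q)^n\,\biggl(\,\sum_{u\in\Z_k^m}\phi(u)^r\biggr)
        \biggl(\,\sum_{b\in\Seq_D}(1-y)^{\last(b)}\biggr).
  \]
  The first sum is $F^m$, by Lemma~\ref{l:count}. The increments of $b$
  are $D$ arbitrary nonnegative integers, so the second sum is $y^{-D}$.
\end{proof}

\subsection*{Choice of the parameters}

Lemma~\ref{l:moment} is useful when $(1-\zeta^r)^rF<1$.
For fixed $k\ge r$ and $\zeta\to0$,
\[
    (1-\zeta^r)^rF = 1-(r-1)\zeta^r+r\zeta^k+O(\zeta^{2r}),
\]
which shows why the behaviour changes between $k=r$ and $k=r+1$.
The next lemma is an explicit version.

\begin{lemma}\label{l:Fbound}
  If $r\ge2$, $k=r+1$ and $\zeta=9^{-1/r}$, then
  $\bigl(\frac89\bigr)^rF\le\frac{162}{169}<e^{-1/24}$.
\end{lemma}
\begin{proof}
  The numerator in~\eqref{Fdef} is at most $\frac98$.
  The function $1-9^{-x}$ is concave, vanishes at $x=0$ and equals
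  $\frac23$ at $x=\frac12$. Hence $1-\zeta\ge\frac4{3r}$, and
  \[
     1-\zeta^k=1-\frac\zeta9=\frac89\Bigl(1+\frac{1-\zeta}8\Bigr)
     \ge\frac89\Bigl(1+\frac1{6r}\Bigr).
  \]
  Since $(1+\frac1{6r})^r$ increases with $r$, we obtain
  $(\frac89)^rF\le\frac98(\frac{12}{13})^2=\frac{162}{169}$.
  Finally, $\log\frac{169}{162}>0.042>\frac1{24}$.
\end{proof}

Define $\delta_r=1/\bigl(40r\log(12r)\bigr)$.

\begin{lemma}\label{l:tail}
  Let $r\ge2$, and use the model with $k=r+1$ and
  $q=\frac19\bigl(1-\frac1{12r}\bigr)$. Then, for all $n\ge1$,
  \[
     \Pr\bigl(\gap_r(W_n)\le\delta_r n\bigr)\le e^{-n/(160r)}.
  \]
\end{lemma}
\begin{proof}
  The event is the same as $t_r(W_n)\ge m$, where
  $m=\lceil(1-\delta_r)n/r\rceil$. It is impossible if $rm>n$, so assume
  that $rm\le n$.
  Apply Lemma~\ref{l:moment} with $\zeta=9^{-1/r}$ and $y=1/(12r)$.
  We have $1-q=\frac89(1+\frac y8)$ and $n-rm\le\delta_rn$.
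  Also $F^m\le F^{n/r}$, since $F\ge1$.
  By Lemma~\ref{l:Fbound}, the probability is at most
  \begin{align*}
     \Bigl(\bigl(\tfrac89\bigr)^rF\Bigr)^{n/r} e^{ny/8}\,(12r)^{\delta_rn}
     &\le\exp\Bigl(-\frac n{24r}+\frac n{96r}+\frac n{40r}\Bigr)\\
     &= e^{-n/(160r)}. \qedhere
  \end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  The probability in Lemma~\ref{l:tail} is less than~1, so some word of
  length $n$ over $r+1$ letters has $\gap_r>\delta_rn$.
  Since $G_r(n,k)$ is nondecreasing in $k$, it is not $o(n)$ for any
  $k>r$. The case $k\le r$ is~\eqref{app}.
\end{proof}

\section{Explicit twins in binary words}\label{s:binary}

In this section we prove Theorem~\ref{t:binary}.
We keep the interleaving scheme of~\cite{APP}: the word is cut into
factors, and in each factor one twin takes the ones while the other takes
the zeros. In~\cite{APP}, the regularity lemma makes the counts in
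neighbouring factors approximately equal. We choose the cuts by
minimising a cost instead, and this makes the relevant counts differ by
at most one.

For a binary word $v$, let $\abs v_0$ and $\abs v_1$ be its numbers of
zeros and ones. Let $N_{10}(v)$ be the number of pairs of positions, not
necessarily adjacent, with a 1 in the earlier position and a 0 in the
later one. Define $N_{01}(v)$ similarly.

Fix a binary word $w$ of length $n$ and an integer $h\ge1$.
A \emph{division} is a factorisation $w=v_1v_2\cdots v_p$ in which
$p\ge3$ is odd. Empty factors are allowed. Its \emph{cost} is
\[
    h^2p+\sum_{i\text{ odd}}N_{10}(v_i)+\sum_{i\text{ even}}N_{01}(v_i).
\]
Put $c_i=1$ for odd $i$ and $c_i=0$ for even $i$. For $1\le i<p$, define
\[
    b_i=\abs{v_i}_{c_i}-\abs{v_{i+1}}_{c_i}.
\]
Among the divisions of least cost, choose one that minimises
$\sum_i\abs{b_i}$.

\begin{lemma}\label{l:division}
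  The chosen division has the following properties.
  \begin{itemize}\itemsep=0pt
    \item[(i)] $p\le n/h+6$.
    \item[(ii)] $\abs{b_i}\le1$ for $1\le i<p$.
    \item[(iii)] If $i$ is odd and $v_i=v'v''$, then
       $\abs{v'}_1\abs{v''}_0\le2h^2$.
  \end{itemize}
\end{lemma}
\begin{proof}
  There is a division into $p'\le n/(2h)+3$ factors, each of length at
  most $2h$. Such a factor $v$ has
  $N_{10}(v),N_{01}(v)\le\abs v_0\abs v_1\le h^2$, so this division costs
  at most $2h^2p'$. Hence $p\le2p'$, which is~(i).

  For (ii), suppose first that $i$ is odd and $b_i\ge2$.
  Move the last letter of $v_i$ to the start of $v_{i+1}$.
  If the letter is 0, then $N_{10}(v_i)$ falls by $\abs{v_i}_1$ and
  $N_{01}(v_{i+1})$ rises by $\abs{v_{i+1}}_1$, so the cost falls by
  $b_i$. If the letter is~1, the cost is unchanged and $b_i$ falls by~2.
  No other $b_j$ changes in that case, because $b_{i-1}$ and $b_{i+1}$
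  count zeros. Either outcome contradicts our choice.
  If $b_i\le-2$, we reach the same contradiction by moving the first
  letter of $v_{i+1}$ to the end of $v_i$.
  For even $i$, interchange the roles of 0 and 1.

  For (iii), replace $v_i$ by three factors: $v'$, the empty word and
  $v''$. The later indices keep their parities, so the cost changes by
  $2h^2-\abs{v'}_1\abs{v''}_0$. This cannot be negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:binary}]
  Write $v_1=Pv_1'$, where $P$ is the longest prefix of $v_1$ with at most
  $h-1$ ones. If $v_1'$ is not empty, it starts with the $h$-th one of
  $v_1$. Applying Lemma~\ref{l:division}(iii) to the cut just after that
  letter gives $\abs{v_1'}_0\le2h$.
  Similarly, write $v_p=v_p'Q$, where $Q$ is the longest suffix of $v_p$
  with at most $h-1$ zeros. Then $\abs{v_p'}_1\le2h$.
  Put $v_i'=v_i$ for $1<i<p$, so that $w=Pv_1'\cdots v_p'Q$.

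  For $1\le i<p$, let $m_i$ be the smaller of $\abs{v_i'}_{c_i}$ and
  $\abs{v_{i+1}'}_{c_i}$. We claim that
  \[
     0^{\lfloor\abs P_0/2\rfloor}\;c_1^{m_1}c_2^{m_2}\cdots
     c_{p-1}^{m_{p-1}}\;1^{\lfloor\abs Q_1/2\rfloor}
  \]
  occurs as twins in $w$. The two copies share out the zeros of $P$ and
  the ones of $Q$. The first copy takes $c_i^{m_i}$ from $v_i'$, and the
  second takes it from $v_{i+1}'$. The copies are disjoint because
  $c_{i-1}\ne c_i$.

  The unused letters are as follows.
  There are at most $h$ in $P$ and at most $h$ in $Q$.
  There are at most $2h$ zeros in $v_1'$ and at most $2h$ ones in $v_p'$.
  For each $i<p$ we also lose the difference between $\abs{v_i'}_{c_i}$
  and $\abs{v_{i+1}'}_{c_i}$. By Lemma~\ref{l:division}(ii), this is at
  most $h$ for $i\in\{1,p-1\}$ and at most 1 otherwise. Therefore
  \[
      \gap_2(w)\le 8h+p-3\le 8h+\frac nh+3.
  \]
  Taking $h=\lceil\sqrt{n/8}\,\rceil$ gives
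  $\gap_2(w)\le4\sqrt{2n}+11\le6\sqrt n+11$.
\end{proof}

We do not know where $G_2(n,2)$ lies between the orders $\log n$ and
$\sqrt n$.

\section{Numerical bounds}\label{s:numerical}

For a particular alphabet we can choose the parameters in
Lemma~\ref{l:moment} more carefully. When $r=2$,
formula~\eqref{Fdef} simplifies to
\[
    F=\frac{1+\zeta^k}{(1-\zeta^2)(1-\zeta^k)}.
\]
With $q=\zeta^2(1-y)$, define
\[
    \varPhi(x)=\log(1-q)+x\log F-(1-2x)\log y .
\]
Lemma~\ref{l:moment} then says that
$\Pr\bigl(t_2(W_n)\ge m\bigr)\le e^{n\varPhi(m/n)}$ for $1\le m\le n/2$.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc|ccc|c}
 $k$ & $\zeta$ & $y$ & $\alpha$ & $\log(1-q)$ & $\log F$ & $\log y$
     & $\varPhi(\alpha)$\\
 \hline
 3 & 0.38 & 0.03 & 0.4974 & $-0.15090$ & 0.26581 & $-3.50656$ & $<-0.0004$\\
 4 & 0.6  & 0.04 & 0.4878 & $-0.42404$ & 0.70695 & $-3.21888$ & $<-0.0006$\\
 5 & 0.7  & 0.05 & 0.476  & $-0.62642$ & 1.01270 & $-2.99573$ & $<-0.0005$
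\end{tabular}
\caption{Parameters for Theorem~\ref{t:small}. The values of $\zeta$, $y$
and $\alpha$ are exact, and the logarithms are rounded to five places.}
\label{tab}
\end{table}

\begin{proof}[Proof of Theorem~\ref{t:small}]
  Take $\zeta$, $y$ and $\alpha$ from Table~\ref{tab}, and let
  $m=\lceil\alpha n\rceil$. If $2m>n$, no word of length $n$ has twins of
  length $m$. Otherwise, note that $\varPhi$ is decreasing, since
  $\log F+2\log y<0$ in each row. Thus
  $\Pr\bigl(t_2(W_n)\ge m\bigr)\le e^{n\varPhi(\alpha)}<1$.
  In both cases $T_2(n,k)\le m-1<\alpha n$.
\end{proof}

Our words are far from uniformly distributed, and the argument does not
decide whether a uniformly random ternary word has $\gap_2=o(n)$.

\section{Infinite words}\label{s:infinite}

Bulteau, Jug\'e and Vialette~\cite{BJV} showed that there is an infinite
word over six letters in which no nonempty factor is a shuffle square.
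If only long factors are considered, three letters are enough, and the
factors can even be kept far from shuffle squares.

\begin{thm}\label{t:infinite}
  For each $r\ge2$ there are an integer $n_0$ and an infinite word over
  $r+1$ letters such that every factor $v$ with $\abs v\ge n_0$ satisfies
  $\gap_r(v)>\delta_r\abs v$.
\end{thm}
\begin{proof}
  Let $\gamma=1/(160r)$, and choose $n_0$ so that
  $\sum_{j\ge n_0}je^{-\gamma j/2}\le\gamma/4$.
  Use the model of Lemma~\ref{l:tail}.
  For an interval $J$ of at least $n_0$ positions, let $A_J$ be the event
  that the factor of $W$ on $J$ has $\gap_r\le\delta_r\abs J$.
  Adding a constant to every letter does not change $\gap_r$, so $A_J$
  depends only on the increments $S_t-S_{t-1}$ with $t\in J$.
  By Lemmas~\ref{l:law} and~\ref{l:tail}, we have
  $\Pr(A_J)\le e^{-\gamma\abs J}$, and $A_J$ is mutually independent of
  the events $A_{J'}$ with $J'\cap J=\emptyset$.

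  Put $x_J=e^{-\gamma\abs J/2}$. Then $x_J\le\frac12$, so
  $1-x_J\ge e^{-2x_J}$. At most $j\abs J$ intervals of length $j$ meet
  $J$, and hence
  \[
     x_J\prod_{J'\cap J\ne\emptyset}(1-x_{J'})
     \ge x_J\exp\Bigl(-2\abs J\sum_{j\ge n_0}je^{-\gamma j/2}\Bigr)
     \ge e^{-\gamma\abs J}\ge\Pr(A_J).
  \]
  This is the hypothesis of the Lov\'asz local
  lemma~\cite[Lemma~5.1.1]{AS}, which shows that any finite collection of
  the events $A_J$ can be avoided simultaneously.
  So there are arbitrarily long words with the required property, and
  K\"onig's lemma gives an infinite one.
\end{proof}

By~\eqref{app}, the number of letters in Theorem~\ref{t:infinite} cannot
be reduced.

\begin{thebibliography}{99}

\bibitem{AKS}
N.~Alon, M.~Krivelevich and B.~Sudakov,
Large nearly regular induced subgraphs,
\textit{SIAM J. Discrete Math.} \textbf{22} (2008) 1325--1337.

\bibitem{AS}
N.~Alon and J.\,H.~Spencer,
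\textit{The Probabilistic Method}, 4th edition, Wiley, 2016.

\bibitem{APP}
M.~Axenovich, Y.~Person and S.~Puzynina,
A regularity lemma and twins in words,
\textit{J. Combin. Theory Ser. A} \textbf{120} (2013) 733--743.

\bibitem{BR}
A.~Basu and A.~Ruci\'nski,
How far are ternary words from shuffle squares?,
\textit{Ars Math. Contemp.}

\bibitem{BZ}
B.~Bukh and L.~Zhou,
Twins in words and long common subsequences in permutations,
\textit{Israel J. Math.} \textbf{213} (2016) 183--209.

\bibitem{BJV}
L.~Bulteau, V.~Jug\'e and S.~Vialette,
On shuffled-square-free words,
\textit{Theoret. Comput. Sci.} \textbf{941} (2023).

\bibitem{DG}
S.~Diggavi and M.~Grossglauser,
On information transmission over a finite buffer channel,
\textit{IEEE Trans. Inform. Theory} \textbf{52} (2006) 1226--1237.

\bibitem{DGR}
A.~Dudek, J.~Grytczuk and A.~Ruci\'nski,
Long twins in random words,
\textit{Ann. Comb.} \textbf{27} (2023).

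\bibitem{DM}
P.\,W.~Dyson and B.\,D.~McKay,
Ramsey numbers for regular induced subgraphs,
arXiv:2604.08215 (2026).

\bibitem{GPP}
J.~Grytczuk, B.~Pawlik and M.~Pleszczy\'nski,
Variations on shuffle squares, preprint (2023).

\end{thebibliography}

\end{document}
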